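\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}


\begin{document}

\title{Maximally symmetric stable varieties\footnote{2020MSC: 14J50, 14J29, 14J10}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gorenstein stable surface with $K^2\geq 4$ has at most $2K^2\cdot 6^{K^2}$
automorphisms, and for each such value of $K^2$ exactly one surface attains
this bound. In dimension $n$ the maximum is again exponential in the volume.
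The base has order $n$, and for even $n$ it is asymptotic to $2n$.
\end{abstract}

The ground field is $\C$.

Hurwitz bounded the number of automorphisms of a smooth curve by $42\deg K$.
Xiao \cite{xiao} proved the sharp bound $42^2K^2$ for minimal surfaces of
general type, and Hacon, McKernan and Xu \cite{hmx1} proved a bound linear in
the volume in every dimension. The compact moduli spaces of these varieties
also contain reducible ones, for which no linear bound holds. (The linear
bound of \cite[2.8]{al} is stated for semi-log canonical surfaces, but its
proof requires them to be irreducible.) In dimension one, van Opstall and
Veliche \cite{vov} found the exact maximum. It is $12^g$ up to a polynomial
factor, and it is attained by trees whose leaves are elliptic curves with
$j=0$. We know of no earlier sharp bound for reducible stable varieties of
higher dimension.

The same elliptic curve appears twice on the del Pezzo surface
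$w^2=z^3+x^6+y^6$, as $x=0$ and as $y=0$. Gluing $k$ copies of this surface in
a cycle along these curves gives a stable surface with $K^2=k$ and
$2k\cdot6^k$ automorphisms. Like every stable curve, it is Gorenstein. Already
for $k=4$ it has $10368$ automorphisms, where Xiao's bound would allow $7056$.

We show that for every $k\geq4$ this is the unique most symmetric Gorenstein
stable surface with $K^2=k$. In even dimension $n$, similar cycles of volume
$k$ have at least $(2n+2)^k$ automorphisms, and we prove an upper bound with
base $(2+o(1))n$. The main work is to bound the order of an automorphism which
fixes a component of the double locus pointwise. In dimension two we do this
exactly, and in high dimension asymptotically.

\section{Geometric preparation}

A {\em stable variety} is a connected projective variety $X$, possibly
reducible, with semi-log canonical singularities and $K_X$ ample. We call it
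{\em Gorenstein} if $K_X$ is Cartier; the Cohen--Macaulay property is never
needed for the upper bounds. The group $\Aut X$ is finite \cite[6.17]{fu}. We
abbreviate ``log canonical'' to lc and follow \cite{km,k13} for singularities
of pairs. The {\em standard coefficients} are $1$ and the numbers $1-1/r$ for
integers $r\geq1$.

\begin{definition}
A {\em piece} of dimension $n$ is an lc pair $(Y,D)$ with $Y$ normal,
irreducible and projective, $D\neq0$ reduced, and $L=K_Y+D$ ample. It is
{\em Gorenstein} if $L$ is Cartier. Its {\em volume} is $v=L^n$. An irreducible
component $C$ of $D$ is a {\em side}, of {\em degree} $d(C)=L^{n-1}\cdot C$.
The {\em reflection group} $H(C)$ consists of the automorphisms of $(Y,D)$
fixing $C$ pointwise. Its order is denoted by $m(C)$.
\end{definition}

The normalization of a non-normal stable variety $X$, with its conductor, is a
disjoint union of pieces $(Y_i,D_i)$ whose volumes add up to $K_X^n$. They are
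Gorenstein if $X$ is. The variety $X$ is determined by the pieces and by a
gluing involution $\tau$ on the union of the normalized sides
\cite[5.13]{k13}. The {\em dual graph} has a vertex for each piece and an edge
for each pair of sides exchanged by $\tau$. It is connected, since $X$ is
connected and $S_2$.

\begin{lemma}\label{refl}
The group $H(C)$ is cyclic. An $H(C)$-invariant section of $jL$ which vanishes
along $C$ vanishes there to order at least $m(C)$.
\end{lemma}

\begin{proof}
Linearize the action at a general point of $C$. This gives coordinates
$x,y_2,\dots,y_n$ with $C=\{x=0\}$, in which $H(C)$ acts faithfully by
multiplying $x$ by roots of unity. The generator
$x^{-1}dx\wedge dy_2\wedge\dots\wedge dy_n$ of $L$ is invariant, so the
coefficient of an invariant section is a power series in $x^{m(C)}$ and the
$y_i$.
\end{proof}

Call an ordering $Y_1,\dots,Y_r$ of the pieces {\em admissible} if each $Y_i$
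with $i\geq2$ has a side $C_i$ glued to an earlier piece. Any piece can be
taken as $Y_1$.

\begin{lemma}[Propagation]\label{prop}
Given an admissible ordering, let $G_i\subset\Aut X$ be the subgroup acting as
the identity on $Y_1,\dots,Y_i$. For $i\geq2$, restriction to $Y_i$ embeds
$G_{i-1}/G_i$ in $H(C_i)$. In particular $G_1$ is solvable, of order at most
$\prod_{i\geq2}m(C_i)$.
\end{lemma}

\begin{proof}
An element of $G_{i-1}$ fixes $\tau(C_i)$ pointwise and commutes with $\tau$.
So it fixes $C_i$ pointwise and preserves $Y_i$.
\end{proof}

\begin{proposition}\label{general}
There is a constant $c_n$ such that, for every stable $n$-fold $X$, the
subgroup of $\Aut X$ acting trivially on a given irreducible component has
index at most $c_nK_X^n$. Moreover
$|\Aut X|\leq c_nK_X^n\cdot 2^{c_nK_X^n}$.
\end{proposition}

\begin{proof}
By \cite[1.3]{hmx2}, the volumes of $n$-dimensional lc pairs of general type
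with standard coefficients have a positive lower bound $1/c_n$. Applied to the
quotient pair, this gives $|\Aut(Y,D)|\leq c_nv$ for a piece, and likewise for
a normal stable variety. The orbit of $Y_1$ has at most $K_X^n/v_1$ members,
which proves the first claim. The second follows from Propagation, as
$m(C_i)\leq c_nv_i\leq2^{c_nv_i}$.
\end{proof}

We will need three elementary facts about curves.

\begin{lemma}\label{curves}
Let $\Gamma$ be a smooth curve of genus $g$.
\begin{enumerate}
\item Let $B$ have standard coefficients, $s$ of which equal $1$. If
$\deg(K_\Gamma+B)>0$, then $\deg(K_\Gamma+B)\geq s/6$.
\item Mark $r$ points on $\Gamma$, with $d=2g-2+r>0$. The marked curve has at
most $42d$ automorphisms, at most $48$ if $(g,r)=(2,0)$, and at most $6d$ if
$r>0$.
\item A cyclic group of automorphisms of this marked curve has order at most
$2d+6$.
\end{enumerate}
\end{lemma}

\begin{proof}
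In (1) the degree is at least $s$ if $g\geq1$. If $g=0$ it is at least $1/6$,
$1/2$ or $s-2$ according as $s=1$, $s=2$ or $s\geq3$. The first two bounds in
(2) are classical, and the third is (1) applied to the quotient. For $g\geq2$,
(3) follows from Wiman's bound $4g+2$. For $g\leq1$, either the group has a
free orbit among the marked points, or $g=1$ and it fixes a point. Its order
is thus at most $\max(r,6)$.
\end{proof}

\section{Reflections of surfaces}

The strategy of the next lemma is to lower one coefficient and run the minimal
model program, as in Koll\'ar's work \cite{k94}. Its second case is close to
Shokurov's study of boundary curves with coefficient at least $6/7$
\cite{sh}.

\begin{lemma}[Gap Lemma]\label{gap}
Let $W$ be a projective surface with quotient singularities, $C$ an
irreducible curve, and $(W,\Delta+C)$ an lc pair with standard coefficients.
Suppose that $M=K_W+\Delta+C$ is nef and big, and has positive degree on every
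other curve meeting $C$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Delta$ has a component $B$ with coefficient $1$;
\item[(b)] $C$ is the image, under a birational morphism, of a nodal curve of
arithmetic genus at least two;
\item[(c)] $W$ is not rational.
\end{enumerate}
Then $M-\frac16C$ is pseudo-effective.
\end{lemma}

\begin{proof}
Otherwise $M-tC$ is not pseudo-effective for some rational $0<t<1/6$. The
minimal model program for the lc pair $(W,\Delta+(1-t)C)$ then ends with a
Mori fibre space. All surfaces in the program have quotient singularities.

We first show that in case (a)
\begin{equation}\label{B}
(M-tC)\cdot B\geq0.
\end{equation}
Consider the different on the normalization of $B$ \cite[3.45]{k13}. Where
$(W,B)$ is not plt, its coefficient is $1$ and no other boundary curve passes.
Elsewhere its coefficient is $1-1/r+\sum k_i\delta_i/r\leq1$. Here $r$ is the
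order of the local group, and the boundary curves of coefficients $\delta_i$
meet $B$ locally with multiplicities $k_i/r$, $k_i\in\N$. All $\delta_i$ are at
least $1/2$, and $1-t>1/2$. So at a point of $C$ the only contribution comes
from $C$, with $k_i=1$, and at the other points the coefficient is standard.
Therefore $M|_B$ is a canonical divisor plus a divisor with standard
coefficients, at least $C\cdot B$ of which equal $1$. If $C\cdot B>0$, then
$M\cdot B>0$, and Lemma \ref{curves} gives $M\cdot B\geq C\cdot B/6$. This
proves (\ref{B}).

Next, the hypotheses survive each step $\varphi$ of the program. The
contracted curve $\Gamma$ has $\Gamma^2<0$ and $C\cdot\Gamma>0$. Hence
$\Gamma\neq C$ and $M\cdot\Gamma>0$, and by (\ref{B}) also $\Gamma\neq B$. We
have $\varphi^*\varphi_*M=M+a\Gamma$ with $a>0$. So $\varphi_*M$ is nef and
big, and is positive on the image of any curve other than $C$ and $\Gamma$
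which meets $C$ or $\Gamma$. We may thus assume that $W$ is the Mori fibre
space.

If the base is a curve with general fibre $F$, then $M\cdot F>0$. Lemma
\ref{curves} gives $M\cdot F\geq C\cdot F/6$, contradicting
$(M-tC)\cdot F<0$. So the base is a point and $-(M-tC)$ is ample. This
contradicts (\ref{B}) in case (a). It also excludes (c), since log del Pezzo
surfaces are rational.

In case (b), let $S\to W$ be the minimal resolution, and write the pullback of
$M-tC$ as $K_S+\Theta$. The coefficients of $\Theta$ lie in $[0,1]$. Each node
in (b) gives two points of the normalization $C^\nu$ with the same image in
$W$. If their images in $S$ differ, join these by a shortest chain
$E_1,\dots,E_l$ of exceptional curves. Let $1-a_i$ be the coefficient of $E_i$
in $\Theta$, and put $a_0=a_{l+1}=t$. From $(K_S+\Theta)\cdot E_i=0$ we get
$$2a_i\leq -E_i^2\,a_i\leq a_{i-1}+a_{i+1},$$
so $a_i\leq t$ by convexity. Let $R$ be the reduced union of these chains and
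the strict transform of $C$. Then $\Theta\geq(1-t)R$. The nodes give
independent loops in $R$, because they use disjoint pairs of points of
$C^\nu$. As $S$ is rational, $h^0(K_S+R)=h^1(\OO_R)\geq2$.

Push $\Theta$ and $R$ forward to $\Pro^2$ or to a Hirzebruch surface
$\mathbf F_e$. Still $-(K+\Theta)$ is nef, $\Theta\geq(1-t)R$, and
$h^0(K+R)\geq2$. On $\Pro^2$ this gives $4(1-t)\leq3$, which is false. On
$\mathbf F_e$ let $\sigma$ be a section with $\sigma^2=-e$, and let $F$ be a
fibre. As $\Theta\cdot F\leq2$, we must have $R\sim2\sigma+bF$ with
$b\geq e+3$. Intersecting with $\sigma+eF$ gives $(1-t)(e+3)\leq e+2$, so
$e\geq4$. Let $\theta$ be the coefficient of $\sigma$ in $\Theta$. Then
$$0\geq(K+\Theta)\cdot\sigma=e(1-\theta)-2+(\Theta-\theta\sigma)\cdot\sigma.$$
If $\sigma\subset R$, the last term is at least $(1-t)(b-e)>2$. If
$\sigma\not\subset R$, then $\Theta\cdot F\leq2$ gives $\theta\leq2t$, so
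$e(1-\theta)>2$. Both cases are impossible.
\end{proof}

For the rest of this section $(Y,D)$ is a Gorenstein piece of dimension two.
The curve $D$ is nodal, and $L|_D=\omega_D$. Hence $L\cdot D$ is even, and
$d(C)=2g(C^\nu)-2+r$, where we mark the $r$ points of $C^\nu$ lying over nodes
of $D$. Along $D$ the surface has quotient singularities. Elsewhere its
singularities are Du Val, simple elliptic or cusps.

\begin{proposition}\label{wiman}
We have $L\cdot D\leq2v+2$, and every side satisfies
$$m(C)\,d(C)\leq6v.$$
If equality holds in the latter, then $L\equiv\frac16m(C)\,C$; in particular
$C$ meets every other side.
\end{proposition}

\begin{proof}
Pull $L$ back to a resolution $S$, where $K_S\cdot L=v-L\cdot D$. If this is
nonnegative the first claim is clear. Otherwise $S$ is ruled, and
Kawamata--Viehweg vanishing gives
$$0\leq h^0(K_S+L)=\chi(\OO_S)+v-\tfrac12L\cdot D\leq1+v-\tfrac12L\cdot D.$$

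For the second claim, resolve the simple elliptic points and the cusps
minimally, add the exceptional curves to $D$, and divide by $H(C)$. The
quotient pair satisfies the hypotheses of the Gap Lemma. Case (a) holds if
$D\neq C$. Case (b) holds if $D=C$, since then $2p_a(C)-2=d(C)>0$. The image
of $C$ pulls back to $m(C)\,C$, so $L-\frac16m(C)\,C$ is pseudo-effective. Its
degree on the ample divisor $L$ is nonnegative, and is zero only if the class
is numerically trivial.
\end{proof}

Since $6v<6^v$ for $v\geq2$, the pieces of volume one matter most.

\begin{definition}
A {\em link} is a piece of volume one which has exactly two sides, both of
degree one, and no nontrivial automorphism fixing both pointwise.
\end{definition}

\begin{lemma}\label{one}
A piece of volume one with $m(C)\geq4$ for some side $C$ is a link. If both
reflection groups of a link have order six, the link is isomorphic to
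$$Y=\{w^2=z^3+x^6+y^6\}\subset\Pro(1,1,2,3),\qquad D=\{xy=0\}.$$
\end{lemma}

\begin{proof}
Proposition \ref{wiman} gives $d(C)=1$. By the classification of Franciosi,
Pardini and Rollenske \cite[1.1]{fpr}, there are three cases.

{\bf Case 1}: $Y=\Pro^2$ and $D$ is a nodal quartic. Take $C=\{x_0=0\}$, with
$H(C)$ scaling $x_0$. The residual cubic is semi-invariant and not divisible
by $x_0$. As $m(C)\geq4$, it does not involve $x_0$. So it has a triple point,
which is impossible.

{\bf Case 2}: $Y$ is the symmetric square of an elliptic curve, $L\cdot D=2$,
and $D\equiv3L-F$ for an Albanese fibre $F$. There are two sides of degree
one, and they meet because this degree is odd. An automorphism of finite order
fixing two transversal curves through a smooth point is trivial, so we have a
link. If both groups had order six, Proposition \ref{wiman} would give
$D\equiv2L$, and hence the absurdity $L\equiv F$.

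{\bf Case 3}: $Y$ is a Gorenstein del Pezzo surface of degree one, possibly an
elliptic cone, and $D\in|-2K_Y|$. Then $Y$ is a sextic
$w^2=z^3+a(x,y)z+b(x,y)$ in $\Pro(1,1,2,3)$ \cite{hw}. Its automorphisms act
linearly on $(x,y)$ and scale $z$ and $w$.

Suppose that $D$ is given by $z=q(x,y)$. Being reducible and reduced, it has
sides $w=\pm f(x,y)$ with $f\neq0$. An element of $H(C)$ then acts trivially
on the line with coordinates $(x:y)$, so we may assume that it fixes $x$ and
$y$. It must fix $w$, hence also $z^3$, and so $m(C)\leq3$.

Therefore $D=\{xy=0\}$ in suitable coordinates. The two sides cross at the
base point of $|-K_Y|$, a smooth point of $Y$, so we have a link. The
reflection group of $\{x=0\}$ can be taken to scale $x$ and to fix $y,z,w$,
and similarly for $\{y=0\}$. If both have order six, then $a=0$ and
$b=\beta x^6+\gamma y^6$. Since $D$ is nodal, $\beta\gamma\neq0$.
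\end{proof}

\section{Reflections in high dimension}

By Lemma \ref{refl}, an invariant section of $K_Y+jL$ bounds $m(C)$ in terms
of $j$. We construct such a section by cutting down lc centers on $Y/H(C)$.
The method of Angehrn and Siu \cite{as} alone would give $j$ quadratic in $n$,
so we first reach a center of small dimension at linear cost.

The next lemma is a variant, at a very general point, of the recent linear
bounds in Fujita's freeness conjecture \cite{han,oai}. We claim no novelty for
its method. The functional is a finite version of the one in \cite{hl}, and we
understand the idea of minimizing it for this purpose to be that of
\cite{oai}. The convexity argument is from \cite{xz}. We include a proof
because our divisor is only $\Q$-Cartier and our variety is singular.

\begin{lemma}[Small Centers]\label{small}
Let $M$ be an ample $\Q$-divisor on a normal projective $n$-fold $W$. Let
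$\Omega$ be the complement of countably many proper closed subsets, one of
which is the singular locus. Let $0\leq a<n$ and $\varepsilon>0$, and suppose
that $M^d\cdot Z\geq\varepsilon^d$ for every subvariety $Z$ of dimension
$d>a$.

Then for every $c>(n+1)/\varepsilon$ there are an effective $\Q$-divisor
$\Delta\sim_\Q c'M$ with $c'<c$, and a subvariety $Z$ of dimension at most $a$
meeting $\Omega$, such that $(W,\Delta)$ is lc at the generic point of $Z$ and
has $Z$ as an lc center.
\end{lemma}

\begin{proof}
After rescaling, $M$ is very ample. It suffices to find an
$\mathbf R$-divisor $\Delta\sim_{\mathbf R}cM$ which is a nonnegative
combination of members of some $|\ell M|$. Indeed, we may first decrease $c$
slightly, and the required conditions on the coefficients are rational
polyhedral. Fix $0<\eta<1$ with
\begin{equation}\label{eta}
(1-\eta)e^{-\eta}(1-\eta^{n+1})\frac{\varepsilon}{n+1}>\frac1c.
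\end{equation}

{\bf Step 1}: a minimizing valuation. We consider quasi-monomial valuations
$\nu$, including the trivial one, whose centers meet $\Omega$. Write $A(\nu)$
for the log discrepancy; see \cite{jm}. Put $N_j=h^0(jM)$ and
$$P_j(\nu)=\min\frac1{N_j}\sum_i e^{-\nu(s_i)/j},\qquad
\phi_j=\inf_\nu\Big(\frac{A(\nu)}c+\log P_j(\nu)\Big)\leq0.$$
The minimum is over the bases $(s_i)$ of $H^0(jM)$. It is attained by every
basis compatible with the filtration defined by $\nu$.

The infimum is attained too. Given a basis, take a log resolution of
$\sum\operatorname{div}s_i$. Retracting $\nu$ to a valuation monomial on this
resolution preserves all $\nu(s_i)$, does not increase $A$, and can only
enlarge the center. On the cone of monomial valuations at a stratum whose image
meets $\Omega$, the function to be minimized is continuous. It tends to
infinity with $\nu$, since some $s_i$ is a unit there. It is determined by the
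log discrepancies of the divisors through the stratum and the orders of the
$s_i$ along them. By Noetherian induction on the variety of bases, the
resolutions can be chosen so that only finitely many such functions occur.

There are arbitrarily large $\ell$ with $\phi_\ell\leq\phi_j+\eta$ whenever
$\eta\ell\leq j\leq\ell$: approach $\liminf\phi_j$ if it is finite, and
otherwise take $\phi_\ell$ smaller than all earlier terms. For such an $\ell$,
let $\nu$ and $(s_i)$ attain $\phi_\ell$, and let $Z$ be the center of $\nu$.
Then
\begin{equation}\label{P}
P_j(\nu)\geq e^{-\eta}P_\ell(\nu)\qquad(\eta\ell\leq j\leq\ell).
\end{equation}
Set
$$p_i=\frac{e^{-\nu(s_i)/\ell}}{N_\ell P_\ell(\nu)},\qquad
\Delta=\frac c\ell\sum_ip_i\operatorname{div}s_i.$$
Minimality under scaling of $\nu$ gives $A(\nu)=\nu(\Delta)$.

{\bf Step 2}: $(W,\Delta)$ is lc at the generic point of $Z$. Let $\nu'$ be a
divisorial valuation whose center contains $Z$. For $\delta>0$ put
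$$\lambda_i=\nu(s_i)+\delta\nu'(s_i),\qquad A_\delta=A(\nu)+\delta A(\nu').$$
For $\lambda>0$ let $\mathfrak b\subset\OO_{W,Z}$ be generated by the
$f_i=s_i^{\lceil\lambda/\lambda_i\rceil}$ with $\lambda_i>0$. The summation
formula for multiplier ideals \cite{ta,jow} says that
$$\mathcal J(\mathfrak b^t)=\sum_{\sum t_i=t}\mathcal J\Big(\prod f_i^{t_i}\Big).$$
If the left side is the unit ideal, so is some summand. Testing that summand
against $\nu$ and $\nu'$ gives $t\lambda\leq A_\delta$. Thus the lc threshold
of $\mathfrak b$ is at most $A_\delta/\lambda$.

Scale a divisorial valuation $\nu''$ computing this threshold so that
$\nu''(\mathfrak b)=\lambda$. Its center contains $Z$, and
$A(\nu'')\leq A_\delta$ and
$\nu''(s_i)\geq\lambda/\lceil\lambda/\lambda_i\rceil$. Letting
$\lambda\to\infty$, we obtain
$$\phi_\ell\leq\frac{A_\delta}c+\log\Big(\frac1{N_\ell}\sum_ie^{-\lambda_i/\ell}\Big).$$
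Equality holds at $\delta=0$, so the derivative of the right side there is
nonnegative. This says that $A(\nu')\geq\nu'(\Delta)$, as required.

{\bf Step 3}: if $\ell$ is large, then $d=\dim Z\leq a$. This will finish the
proof, since $\nu$ is then nontrivial and its center is an lc center.

Suppose that $d>a$. The valuation $\nu$ is monomial, with a vector $t$ of
positive weights, in equations $x$ of a stratum $T$ on a resolution. Take a
very general point of $T$. Complete $x$ to local coordinates $(x,y,u)$ there,
where $y=(y_1,\dots,y_d)$ is pulled back from $W$ and restricts to coordinates
on $Z$. Order the monomials $x^\gamma y^\alpha u^\beta$ by $t\cdot\gamma$, then
by $|\alpha|=\sum\alpha_i$, then lexicographically. Let $\Lambda_j$ be the set
of least exponents $(\gamma,\alpha,\beta)$ of nonzero sections of $jM$. It has
$N_j$ elements, and a basis with distinct least exponents is compatible with
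$\nu$.

The monomial valuation with weights $t$ on $x$, $\delta$ on each $y_i$, and
$0$ on $u$ is centered at a point of $\Omega$. Its log discrepancy is
$A(\nu)+d\delta$. For small $\delta$, its values on such a basis of
$H^0(\ell M)$ are $t\cdot\gamma+\delta|\alpha|$. Differentiating at $\delta=0$
and using minimality gives
\begin{equation}\label{var}
\sum_{\Lambda_\ell}e^{-t\cdot\gamma/\ell}|\alpha|\leq\frac{d\ell}cN_\ell P_\ell(\nu).
\end{equation}

We now bound the left side from below. A section of $jM$ not vanishing on $Z$
has least exponent of the form $(0,\alpha,0)$. Let $B_j\subset\N^d$ be the set
of these $\alpha$. Its cardinality is the rank of restriction to $Z$. Since
$M$ is very ample, $B_d\supset\{0,1\}^d$. Projecting $Z$ birationally to a
hypersurface gives, for $j\geq\varepsilon^d$,
$$\#B_j\geq\sum_{0\leq i<\varepsilon^d}\binom{j-i+d}d.$$
So there is an integer $b$, depending only on $n$, $\varepsilon$ and $\eta$,
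with $(d!\,\#B_{b-d})^{1/d}\geq(1-\eta)\varepsilon b$.

Fix $(\gamma,\beta)$, and put
$S_j=\{\alpha:(\gamma,\alpha,\beta)\in\Lambda_j\}$ and
$\rho_j=(d!\,\#S_j)^{1/d}$. Multiplying sections shows that
$S_{j+b}\supset S_j+B_{b-d}+\{0,1\}^d$. If $S_j\neq\emptyset$, the
Brunn--Minkowski inequality for $S_j+[0,1]^d$ and $B_{b-d}+[0,1]^d$ gives
$\rho_{j+b}\geq\rho_j+(1-\eta)\varepsilon b$. In every case, therefore,
$$\rho_{j+b}^{d+1}-\rho_j^{d+1}\geq(d+1)!\,(1-\eta)\varepsilon b\,\#S_j.$$
Among subsets of the positive orthant of given volume, the integral of
$|\alpha|$ is least on a simplex $|\alpha|\leq\rho$. Apply this to
$S_\ell+[0,1]^d$, and sum the last inequality over those
$j=\ell-b,\ell-2b,\dots$ which are at least $\eta\ell$:
$$\sum_{\alpha\in S_\ell}\Big(|\alpha|+\frac d2\Big)\geq
\frac{d\,\rho_\ell^{d+1}}{(d+1)!}\geq d(1-\eta)\varepsilon b\sum_j\#S_j.$$
Multiply by $e^{-t\cdot\gamma/\ell}$, which is at least
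$e^{-t\cdot\gamma/j}$, and sum over $(\gamma,\beta)$. With (\ref{P}) and
(\ref{var}) this yields
$$\frac1c+\frac1{2\ell}\geq(1-\eta)e^{-\eta}\varepsilon\,
\frac{b\sum_jN_j}{\ell N_\ell}.$$
The last fraction tends to $(1-\eta^{n+1})/(n+1)$ as $\ell\to\infty$. This
contradicts (\ref{eta}).
\end{proof}

\begin{proposition}\label{high}
Let $C$ be a side of a Gorenstein piece $(Y,D)$ of dimension $n$ and volume
$v$. Put $m=m(C)$, choose an integer $1\leq a<n$, and set
$$c=(n+1)m^{1/(a+1)}+a^2\sqrt m+1.$$
Then $m\leq(3c+11)v$. If $v=1$, then $m\leq2c+8$.
\end{proposition}

\begin{proof}
Let $\pi:Y\to W=Y/H(C)$, and write $L=\pi^*M$. As $L$ is Cartier, every
subvariety $Z\subset W$ has $M^{\dim Z}\cdot Z\geq1/m$.

For a curve $\Gamma\subset Y$ not contained in the non-klt locus of $(Y,D)$,
mark the $r$ points of $\Gamma^\nu$ over that locus, and put
$\chi(\Gamma)=2g(\Gamma^\nu)-2+r$. On a log resolution of $(Y,D)$, let $E$ be
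the sum of the divisors of log discrepancy zero. Discrepancies are integers,
so $K+E$ is at least the pullback of $L$, and is big. A curve through a very
general point of a variety of log general type is of log general type. Hence we
may choose $\Omega\subset W\setminus\pi(D)$ as in Lemma \ref{small} so that
$\pi$ is \'etale over $\Omega$, and $\chi(\Gamma)>0$ whenever $\pi(\Gamma)$
meets $\Omega$.

Lemma \ref{small} with $\varepsilon=m^{-1/(a+1)}$ gives a divisor $\Delta$
which is lc at some $x\in\Omega$, with an lc center of dimension at most $a$
through $x$. We now use the cutting step of Angehrn and Siu; see
\cite[\S6]{k97}. If the minimal center $Z$ through $x$ has dimension $d>0$,
this step replaces it with a smaller one. The multiple of $M$ grows by
$d/(M^d\cdot Z)^{1/d}$ plus an arbitrarily small amount. The steps with
$2\leq d\leq a$ cost less than $a^2\sqrt m$ in all. So we reach
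$\Delta\sim_\Q c'M$ with $c'<c$ and $\dim Z\leq1$. Put $q=0$ if $Z$ is a point
and $q=1/(M\cdot Z)$ if it is a curve. We claim that
\begin{equation}\label{q}
q\leq2c+8.
\end{equation}

Let $Z$ be a curve and $\Gamma$ a component of $\pi^{-1}Z$. After a small
perturbation of $\pi^*\Delta$, we may assume that $(Y,D+\pi^*\Delta)$ has a
single non-klt place $T$ at the generic point of $\Gamma$, of log discrepancy
zero and with center $\Gamma$. Kawamata's subadjunction \cite{ka},
\cite[\S8.6]{k07} gives
$$(1+c)L\cdot\Gamma\geq2g(\Gamma^\nu)-2+\deg B,$$
where $B$ is the effective discriminant divisor of $T\to\Gamma^\nu$. Its
coefficient at a point $P$ is at least one if, on a log resolution, the fibre
of $T$ over $P$ meets another divisor of log discrepancy $\leq0$.

This happens at every marked point $P$. Indeed, let $y\in Y$ be its image. The
divisors of log discrepancy $\leq0$ meet the fibre over $y$ in a connected set
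\cite[5.48]{km}, and some such divisor other than $T$ meets that fibre. The
fibre of $T$ over $P$ is open and closed in the fibre of $T$ over $y$, so it
must meet one of the others. We conclude that
$\chi(\Gamma)\leq(1+c)L\cdot\Gamma$.

The stabilizer of $\Gamma$ in $H(C)$ acts faithfully on the marked curve
$\Gamma^\nu$. By Lemma \ref{curves}, its order $m'$ is at most
$2(1+c)L\cdot\Gamma+6$. Since $q=m'/(L\cdot\Gamma)$, this proves (\ref{q}). It
also shows that $q=m$ or $q\leq m/2$.

A last cutting step, if needed, and a small perturbation make $x$ an isolated
non-klt point of a divisor $\Q$-linearly equivalent to $c''M$, with
$c''<c+q+1$. Choose an integer $j$ with $c''<j\leq c+q+2$. By Nadel vanishing
on an equivariant resolution, sections of $K_Y+jL$ take arbitrary values on
the free orbit $\pi^{-1}(x)$. Averaging gives a nonzero invariant section. It
is a section of $(j+1)L$ vanishing along $C$, so Lemma \ref{refl} yields
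$$m\leq m\,d(C)\leq(j+1)v\leq(c+q+3)v.$$
With (\ref{q}) this is the first claim. Let $v=1$. If $q\leq m/2$, we get
$m\leq2c+6$. If $q=m$, we use (\ref{q}).
\end{proof}

\begin{proposition}\label{asym}
For every $\eta>0$ there is an $n_0$ such that, in dimension $n\geq n_0$,
every side of a Gorenstein piece of volume $v$ has
$m(C)\leq((2+\eta)n)^v$.
\end{proposition}

\begin{proof}
Take $a=\lfloor n^{1/5}\rfloor$ and put $\theta=n^{-1/5}$. Then
$$c/m\leq(n+1)m^{\theta-1}+n^{2/5}m^{-1/2}+1/m.$$
The right side decreases in $m$. Its value at $m=(2+\eta)n$ tends to
$1/(2+\eta)<1/2$ as $n\to\infty$. So for $v=1$ and large $n$, the inequality
$m\leq2c+8$ forces $m\leq(2+\eta)n$.

Suppose that $v\geq2$ and $m>n^v$. For large $n$ we have $v<\log m$,
$n<\sqrt m$ and $\theta\leq1/4$, hence $c\leq4m^{3/4}$. Then
$m\leq(12m^{3/4}+11)\log m$. This bounds $m$ by an absolute constant, which
contradicts $m>n^2$ for large $n$.
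\end{proof}

\section{Cycles and statement of the Main Theorem}

For $k\geq4$ let $R_k$ be the Stanley--Reisner ring of a $k$-gon. It is
generated by $x_i$, $i\in\mathbf Z/k$, with $x_ix_j=0$ whenever
$j\neq i,i\pm1$. It is Gorenstein of dimension two, and its canonical module
is $R_k$ itself, as a multigraded module.

\begin{example}\label{cycle}
Define $X_{n,k}$ as the $\operatorname{Proj}$ of a polynomial ring over $R_k$,
modulo one equation.
\begin{enumerate}
\item For even $n$ the equation is
$$w^2=z^{n+1}+\sum_ix_i^{2n+2}+\sum_{j=1}^{n-2}y_j^{2n+2}.$$
The weights of $w$ and $z$ are $n+1$ and $2$, and all others are $1$.
\item For odd $n\geq3$ and even $k$ the equation is
$$w^2=\sum_{i\text{ even}}x_i^n+\sum_{i\text{ odd}}x_i^{2n}
+\sum_{j=1}^{n-1}y_j^{2n}.$$
Here $w$ has weight $n$, the $x_i$ with $i$ even have weight $2$, and all
other weights are $1$.
\end{enumerate}
Away from the origin, the affine hypersurface is transversal to all coordinate
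strata, and $\C^*$ acts freely on it. So $X_{n,k}$ is Gorenstein and semi-log
canonical, and adjunction gives $\omega=\OO(1)$. There are $k$ components, each
a Fermat hypersurface of degree $2b$ in $\Pro(1^n,2,b)$, where $b$ is the odd
one of $n$ and $n+1$. Each has volume one, so $K^n=k$.

Multiplying the $x_i$ by roots of unity gives $(2n+2)^k$ distinct
automorphisms in the first case, and $(\sqrt2\,n)^k$ in the second. In the
first case the dihedral group of order $2k$ also acts, by permuting the $x_i$.
\end{example}

\begin{theorem}[Main Theorem]\label{main}
Let $X$ be a Gorenstein stable variety of dimension $n$, and put $k=K_X^n$.
\begin{enumerate}
\item If $n=2$ and $k\geq4$, then
$$|\Aut X|\leq2k\cdot6^k,$$
and $X_{2,k}$ attains this bound.
\item For every $\eta>0$ there is an $n_0$ such that, if $n\geq n_0$, then
$$|\Aut X|\leq c_n\,k\,\big((2+\eta)n\big)^k,$$
with $c_n$ depending only on $n$. No bound of this form holds with a base
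smaller than $2n+2$ for even $n$, or smaller than $\sqrt2\,n$ for odd
$n\geq3$.
\end{enumerate}
\end{theorem}

The case of equality in (1) is settled in Theorem \ref{unique}.

\section{Proof of the Main Theorem}

In the three lemmas below, $X$ is a Gorenstein stable surface with
$K_X^2=k\geq4$, and $G=\Aut X$.

\begin{lemma}[Normal surfaces]\label{normal}
If $X$ is normal, then $|G|<2k\cdot6^k$.
\end{lemma}

\begin{proof}
Note that $2\cdot6^k\geq2592$. If $X$ has only Du Val singularities, Xiao's
theorem gives $|G|\leq1764k$.

Otherwise let $S$ be the minimal resolution. The pullback of $K_X$ is
$L=K_S+E$, where $E=\sum E_p$ is the reduced exceptional divisor over the
simple elliptic points and cusps. Fix such a point $p$, a cusp if there is
one. Let $G_p$ be its stabilizer and $N$ the length of its orbit.

Suppose first that $H^1(\OO_S)\to H^1(\OO_{E_p})$ is zero. By duality, some
section of $K_S+E_p$ has nonzero residue on $E_p$. We can average it over the
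kernel $G_p^0$ of the action of $G_p$ on $H^0(\omega_{E_p})$. So $X/G_p^0$ has
positive geometric genus. By a theorem of Liu \cite[1.1]{liu}, an lc surface
pair of general type with standard coefficients and positive geometric genus
has volume at least $1/168$. Thus $|G_p^0|\leq168k$.

This always applies to a cusp, since the Albanese map contracts $E_p$. In that
case $G_p^0$ has index at most two in $G_p$. The forms belonging to different
cusps are independent, so $N\leq h^0(K_X)\leq k+2$, by the nonnegativity of the
$\Delta$-genus \cite{fj}. Hence $|G|\leq336k(k+2)<2k\cdot6^k$. If $p$ is simple
elliptic, $E=E_p$, and the restriction map above is zero, we get
$|G|\leq6\cdot168k$.

In the remaining cases all $E_p$ are elliptic curves, and either $E\neq E_p$ or
the restriction map is nonzero. Put $e=-E_p^2$. Let $H\subset G_p$ be the
cyclic group fixing $E_p$ pointwise, of order $m$. The group $G_p/H$ preserves
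a line bundle of degree $-e$ on $E_p$, so its order is at most $6e^2$. The Gap
Lemma applies to $S/H$ and the image of $E_p$. Case (a) holds if $E\neq E_p$.
Otherwise $H^1(\OO_S)^H\neq0$, and (c) holds. So $L-\frac m6E_p$ is
pseudo-effective.

We claim that $K_S+L=2L-E$ is nef. If not, it is negative on a $K_S$-negative
extremal ray. A $(-1)$-curve in this ray would have $L$-degree zero, contrary
to the minimality of $S$. Also $S\neq\Pro^2$. If $S$ were a $\Pro^1$-bundle,
$E$ would be its negative section and $L$ would have degree $-1$ on the
fibres. This proves the claim.

Now $(2L-E)^2\geq0$ gives $Ne\leq4k$, and $(2L-E)\cdot(L-\frac m6E_p)\geq0$
gives $me\leq12k$. Therefore $|G|\leq6Ne^2m\leq288k^2<2k\cdot6^k$.
\end{proof}

Let $X$ now be non-normal, with $r$ pieces. For a side $C$, let $N(C)$ be the
length of its $G$-orbit, and let $\alpha(C)$ be the number of automorphisms of
the marked curve $C^\nu$. If $C_1$ is a side of the first piece in an
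admissible ordering, Propagation gives
\begin{equation}\label{count}
|G|\leq N(C_1)\,\alpha(C_1)\prod_{i=1}^rm(C_i).
\end{equation}

\begin{lemma}[No links]\label{nolink}
If no piece of $X$ is a link, then $|G|<2k\cdot6^k$.
\end{lemma}

\begin{proof}
{\bf Case 1}: some $D_i$ has a node. Choose $C_1$ through a node. Lemma
\ref{curves} and Proposition \ref{wiman} give
$$N(C_1)\alpha(C_1)\leq6N(C_1)d(C_1)\leq6\sum_i(2v_i+2)=12(k+r).$$
Put $f(1)=3$, and $f(v)=6v$ for $v\geq2$. By Proposition \ref{wiman} and Lemma
\ref{one}, $m(C_i)\leq f(v_i)$. Thus
\begin{equation}\label{nodal}
|G|\leq12(k+r)\prod_if(v_i).
\end{equation}
As $f(v)\leq12^{v/2}$, the right side is at most $24k\cdot12^{k/2}$. This is
less than $2k\cdot6^k$ for $k\geq5$.

{\bf Case 2}: all $D_i$ are smooth. Every side has even degree, so
$m(C_i)\leq3v_i$. By the classification used in Lemma \ref{one}, a piece of
volume one now has a single side. Since $k>2$, some piece has volume $v\geq2$.
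Take it as $Y_1$, and let $r'$ be the number of pieces of volume $v$. Then
$N(C_1)d(C_1)\leq r'(2v+2)$. The quantity $\alpha(C_1)m(C_1)/d(C_1)$ is at most
$72v$ if $d(C_1)=2$, and at most $63v$ if $d(C_1)\geq4$. Thus
\begin{equation}\label{smooth}
|G|\leq48r'(v+1)\prod_i3v_i.
\end{equation}
Here $r'(v+1)\leq3k/2$ and $\prod3v_i\leq6\cdot3^{k-2}$. So
$|G|\leq48k\cdot3^k$, which is less than $2k\cdot6^k$ for $k\geq5$.

For $k=4$ we have $2k\cdot6^k=10368$, and the two bounds are as follows.
$$\begin{array}{c|ccccc}
(v_i)&(4)&(3,1)&(2,1,1)&(1,1,1,1)&(2,2)\\ \hline
(\ref{nodal})&1440&3888&9072&7776&10368\\
(\ref{smooth})&2880&5184&7776&-&10368
\end{array}$$
It remains to exclude equality in the last column. In either case it forces
$m(C_1)d(C_1)=12$, so $C_1$ meets every other side of $Y_1$ by Proposition
\ref{wiman}. In Case 1 it also forces $Y_1$ to have six sides of degree one.
But then $C_1^\nu$ has at least five marked points, and $d(C_1)\geq3$. In Case
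2 it forces $Y_1$ to have three sides, and these are disjoint. Both are
contradictions.
\end{proof}

For a cycle of links, (\ref{count}) is too large by a factor of six. A parity
argument recovers this factor.

\begin{lemma}[Closing the cycle]\label{link}
If some piece of $X$ is a link, then $|G|\leq2k\cdot6^k$. If equality holds,
all pieces are links and all reflection groups have order six.
\end{lemma}

\begin{proof}
Let $Y$ be a link with sides $C$ and $C'$. A side preserved by $\tau$ maps with
degree two to its image in $X$. It therefore has even degree, since $K_X$ is
Cartier. So $\tau$ preserves neither $C$ nor $C'$. It does not exchange them,
because $X$ has other pieces.

Delete $Y$ from the dual graph. Each remaining connected component carries
$\tau(C)$ or $\tau(C')$. The degrees of all sides in that component have even
sum, since every $L\cdot D_i$ is even. The sides glued within the component
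contribute an even number. So the component carries both $\tau(C)$ and
$\tau(C')$, and the remaining graph is connected.

There is thus an admissible ordering in which $Y_1$ carries $C_1=\tau(C)$ and
$Y_r=Y$. The subgroup $G_0$ fixing $C$ pointwise has index at most
$N(C)\alpha(C)$ in $G$, and $G_0/G_1$ embeds in $H(C_1)$. The group $G_{r-1}$
fixes both sides of $Y$ pointwise, so it is trivial. There are at most $k$
links, so $N(C)\leq2k$, and $\alpha(C)\leq6$ by Lemma \ref{curves}. Hence
$$|G|\leq2k\cdot6\prod_{i<r}m(C_i)\leq2k\cdot6\prod_{i<r}6^{v_i}=2k\cdot6^k.$$
Equality requires $N(C)=2k$. Then all pieces are links, and $G$ is transitive
on their sides. It also requires $m(C_1)=6$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
The upper bound in (1) follows from Lemmas \ref{normal}, \ref{nolink} and
\ref{link}. For (2), a normal $X$ is covered by Proposition \ref{general}.
Otherwise, that proposition bounds the index of $G_1$ by $c_nk$, while
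Propagation and Proposition \ref{asym} give
$$|G_1|\leq\prod_{i\geq2}((2+\eta)n)^{v_i}\leq((2+\eta)n)^k.$$
The lower bounds in both parts come from Example \ref{cycle}.
\end{proof}

\section{Description of the maximally symmetric surfaces}

Maximally symmetric stable curves need not be unique, and can even move in
families \cite{vov}. In dimension two this does not happen.

\begin{theorem}\label{unique}
Let $X$ be a Gorenstein stable surface with $K_X^2=k\geq4$ and $2k\cdot6^k$
automorphisms. Then $X\cong X_{2,k}$, and $\Aut X$ is the semidirect product
of $(\mathbf Z/6)^k$ with the dihedral group of order $2k$.
\end{theorem}

\begin{proof}
By the three lemmas of the last section and Lemma \ref{one}, $X$ has $k$
pieces, each isomorphic to the Fermat sextic with its two sides. The dual
graph is therefore a cycle. Identify the $i$th piece with
$$Y_i=\{w^2=z^3+x_i^6+x_{i+1}^6\},$$
in such a way that $Y_{i-1}$ and $Y_i$ are glued along their copies of
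$E_i=\{w^2=z^3+x_i^6\}$.

The gluing preserves the different, and hence the marked point $x_i=0$. So it
is one of the six automorphisms $x_i\mapsto\zeta x_i$ of the elliptic curve
$E_i$. This automorphism extends to $Y_i$, where it acts trivially on the
other side $E_{i+1}$. We can therefore change the identification of each $Y_i$
so that all the gluings become the identity. The pieces and the involution now
agree with those of $X_{2,k}$. The group exhibited in Example \ref{cycle} has
order $2k\cdot6^k$, so it is the whole automorphism group.
\end{proof}

\begin{remark}
Some restriction on $k$ is necessary. The surface $w^2=z^5+x^{10}+y^{10}$ in
$\Pro(1,1,2,5)$ has $K^2=1$ and $200$ automorphisms. The double plane branched
along the Fermat octic has $K^2=2$ and $768$ automorphisms. We have not decided
the case $k=3$. Nor have we determined the exact base of the exponential in
any given dimension $n\geq3$; for odd $n$ our upper and lower bounds differ
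asymptotically by a factor of $\sqrt2$.
\end{remark}

\begin{remark}
Without the Gorenstein hypothesis the growth is still exponential, by
Proposition \ref{general}, but the base is larger. For even $k$, the equation
$$w^2=z^3+\sum_{i\text{ odd}}x_i^6+\sum_{i\text{ even}}x_i^3$$
over $R_k$, with weights making it homogeneous of degree six, defines a stable
surface with $K^2=k/2$ and at least $18^{K^2}$ automorphisms.

In high dimension the difference is much greater. For large $n$ there are
canonical models $Z$ of dimension $n-1$ with volume less than
$2^{-2^{(n-1)/2}}$ \cite{etw}. The product of $Z$ with a maximally symmetric
stable curve of genus $g$ has volume $n(2g-2)K_Z^{n-1}$ and at least $6^g$
automorphisms. So for arbitrary stable varieties the base is at least triply
exponential in $n$, whereas for Gorenstein ones it is linear.
\end{remark}

\end{document}
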